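# Fully-Dynamic Persistent Homology on Trees and Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Persistent homology summarizes a real-valued function by a diagram of birth–death points. The *augmented* diagram adds arrows that record which feature merges into which. For functions on a path, the banana trees of Cultrera di Montesano, Edelsbrunner, Henzinger and Ost (SODA 2024) maintain the augmented diagram in $O(\log n)$ time per update plus the number of changes. These authors asked whether this extends to trees and to networks with loops.

We show that it extends to trees up to polylogarithmic factors, and that under the Online Matrix-Vector Multiplication (OMv) conjecture it does not extend to networks. On a dynamic forest of bounded degree, we maintain the augmented diagram deterministically in $O((\ell+1)\log^4 n)$ amortized time, where $\ell$ arrows change. On a network, no algorithm achieves $O(n^{1/2-\varepsilon})$ time under OMv, even if every update changes $O(1)$ points and arrows. The same lower bound holds on a tree if only points are counted. Finally, we maintain the diagram of any bounded-degree network in $\tilde O(s+kn/s)$ amortized time, where $k$ points change and $s\in[\sqrt n,n]$ is a parameter. This whole trade-off is optimal under OMv.

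## 1 Introduction

Persistent homology describes how the components and loops of the sublevel sets of a function appear and disappear. It is applied to time series, terrains and functions on graphs. When such data changes locally, one would like to repair the diagram instead of recomputing it.

The classical method changes a value continuously and handles each transposition in the order of the values [5, 8]. However, one update can cause $\Theta(n)$ transpositions while changing only $O(1)$ points. Cultrera di Montesano et al. [6] avoid this cost for functions on a path. Their *banana trees* take logarithmic time plus time linear in the number of changes to the augmented diagram. They close by asking whether banana trees can be extended to geometric trees and geometric networks "without deterioration of the asymptotic running time". To our knowledge, no output-sensitive algorithm was known for either class. We consider the two classes separately.

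**Question 1.** Can the augmented diagram of a function on a tree be updated in time nearly proportional to the number of changes?

**Question 2.** Can this be done on a network, where the diagram also has a point for every loop?

Many applications use only the points, and an update may change many more arrows than points. This suggests a third question.

**Question 3.** What is the cost of an update in terms of the number of changed points alone?

### 1.1 Our Contributions

Throughout, an update changes $k$ points and $\ell$ arrows, graphs have bounded degree, and $\tilde O$ hides polylogarithmic factors. All of our algorithms are deterministic. Table 1 summarizes the results.

| Domain | Maintained object | Update time | Under OMv |
|---|---|---|---|
| Path [6] | points and arrows | $O(\log n+\text{changes})$ | |
| Forest | points and arrows | $O((\ell+1)\log^4 n)$ | |
| Forest or network | points | $\tilde O(s+kn/s)$ | tight |
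| Network | points and arrows | $\tilde O(s+kn/s+\ell)$ | tight |

*Table 1: Update times. The parameter $s$ ranges over $[\sqrt n,n]$.*

**Trees.** Our starting point is the output-sensitive spine merge of De Man, Dhulipala and Gowda [7]. They insert an edge into a single-linkage dendrogram by merging two root paths, spending one path weight search on each pointer that changes. We apply this idea to the forest formed by the arrows.

We must also handle updates that separate components, for which we have to find the arrows that have become false. We do so by placing the arrows and the graph in a single dynamic minimum spanning forest (MSF). An arrow can enter this forest only if it is false.

**Theorem 1.1 (Output-Sensitive Updates).** *On a dynamic network, all arrows and all points other than loop points can be maintained in $O((\ell+1)\log^4 n)$ amortized time per update. On a forest, this is the entire augmented diagram. For value changes on a fixed tree, the time is $O((\ell+1)\log^2 n)$ in the worst case.*

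This answers Question 1 affirmatively. It does not match the additive bound of banana trees, as we pay a polylogarithmic factor per change.

**Networks.** Our second algorithm handles loops and does not need arrows. It expresses the effect of an update by $O(1)$ monotone staircases, and charges their steps to changed points.

**Theorem 1.2 (Update Trade-Off).** *For every $s\in[1,n]$, the extended persistence diagram of a dynamic network can be maintained in $O(s\log^4 n+(k+1)(n/s)\log n)$ amortized time per update.*

**Optimality.** For $\mu\ge1/2$, Theorem 1.2 gives time $\tilde O(n^\mu+kn^{1-\mu})$. Neither exponent can be lowered while keeping the other, as long as the first remains at least the second.

**Theorem 1.3 (Lower Bounds).** *Assume the OMv conjecture, and let $0\le\nu\le\mu$ with $\mu+\nu<1$. Even with randomization, polynomial preprocessing, maximum degree three and only value changes, no algorithm maintains*

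1. *the diagram of a function on a tree in $O(n^\mu+kn^\nu)$ amortized time, or*
2. *the augmented diagram of a function on a network in $O(n^\mu+(k+\ell)n^\nu)$ amortized time.*

*Moreover, for every $\varepsilon>0$, amortized time $O(n^{1/2-\varepsilon})$ is impossible even if every update has $k=O(1)$ in case 1, or $k+\ell=O(1)$ in case 2.*

Under OMv, this answers Question 2 negatively. Together with Theorem 1.2, it settles Question 3 up to subpolynomial factors.

## 2 Preliminaries

### 2.1 Persistence on Networks

A **network** is a simple graph $G$ of bounded degree with an injective function $f$ on its vertices, extended linearly along the edges. A vertex is **older** than another if its value is smaller. A **minimum** is a vertex with no older neighbor.

The **weight** of an edge is the larger value of its two ends. A **$\tau$-cluster** is a component of the graph formed by all vertices and the edges of weight at most $\tau$. We write $u\sim_\tau v$ if $u$ and $v$ lie in the same $\tau$-cluster. If a cluster contains an edge, then its eldest vertex is a minimum.

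A minimum $w$ **dies** at the least time $t$ at which it is not the eldest vertex of its $t$-cluster. If $p$ is the eldest vertex of that cluster, then $(w,p,t)$ is the **arrow** of $w$, with **tail** $w$, **head** $p$ and **time** $t$. The eldest vertex of a component of $G$ never dies and has no arrow. The arrows form the **elder forest** of $f$.

The **extended persistence diagram** [4], or simply the diagram, has four parts:

- The **ordinary points** $(f(w),t)$, one for each arrow $(w,p,t)$.
- The **relative points**, which are obtained in the same way from $-f$.
- One point $(\min f,\max f)$ for each component of $G$.
- The **loop points**. For all $\alpha,\beta$, the number of loop points $(p,q)$ with $p\le\beta$ and $q\ge\alpha$ is the cycle rank of the subgraph induced by the vertices with values in $[\alpha,\beta]$.

The last description holds because a one-dimensional homology class of a graph is a cycle, and a cycle lies in both a sublevel set and a superlevel set exactly when it lies in their intersection.

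The **augmented diagram** consists of the diagram and the arrows of $f$ and $-f$. On a path, these arrows are the nesting relation of [6].

### 2.2 The Dynamic Persistence Problem

**Problem 1.** Maintain the diagram, or the augmented diagram, and report its changes under the following updates:

- change the value of a vertex;
- insert or delete an edge or an isolated vertex;
- subdivide an edge by a vertex whose value lies between those of its ends, or undo such a subdivision.

Inserting an item into a time series is a subdivision followed by a value change. We let $n$ bound the number of vertices at all times. The parameters $k$ and $\ell$ are the sizes of the symmetric differences of the points and of the arrows, respectively, before and after an update. Amortized bounds exclude preprocessing, which takes $O(n\log^4 n)$ time in Theorem 1.1 and $O(sn\log^4 n)$ time in Theorem 1.2.

### 2.3 Dynamic Trees and Spanning Forests

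Link-cut trees [14] support links, cuts, roots, connectivity and path maxima in $O(\log n)$ worst-case time. With stored maxima, they also support a **path weight search** in the same time. This query returns the first edge on a given path whose weight exceeds a given threshold.

Holm, de Lichtenberg and Thorup [12] maintain an MSF deterministically in $O(\log^4 n)$ amortized time per edge insertion or deletion, starting from an empty graph. Each operation changes $O(1)$ forest edges. Parallel edges can be handled by subdivision.

We mirror every MSF in link-cut trees. The maximum weight on the forest path from $u$ to $v$ is the least threshold at which $u$ and $v$ are connected. We can also insert an edge into the mirror *temporarily* in $O(\log n)$ time: remove the heaviest edge of the cycle it closes, if any, and undo the change later.

## 3 Maintaining the Arrows in the Fully-Dynamic Setting

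In this section we prove Theorem 1.1. We describe the algorithm for $f$, and run a second copy for $-f$.

### 3.1 Spanning Sets of Triples

Consider triples $(x,y,t)$ in which $x$ and $y$ are minima. Such a triple is **true** if $x\sim_t y$. A set of true triples is **spanning** if, for every $\tau$, any two minima in the same $\tau$-cluster are joined by a chain of triples of time at most $\tau$, ignoring directions.

A set $A$ of triples is **oriented** if every head is older than its tail and no two triples share a tail. For oriented $A$, let $\mathrm{rep}(x,\tau)$ be the vertex reached from $x$ by following triples for as long as their times are at most $\tau$. One path weight search computes it.

**Lemma 3.1.**

(a) *The elder forest is true, oriented and spanning, and times strictly increase along its directed paths.*

(b) *If $A$ is true, oriented and spanning, then $\mathrm{rep}(x,\tau)$ is the eldest vertex of the $\tau$-cluster of $x$. The tails of $A$ are exactly the minima that die, and the time of each triple is the death time of its tail.*

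*Proof.* (a) The elder forest is true and oriented by definition. The head of an arrow of time $t$ is eldest at time $t$, so it dies later than $t$, if at all. Following arrows of time at most $\tau$ stays within one $\tau$-cluster and ends at a minimum that is alive at time $\tau$. This is the eldest vertex of the cluster, so the arrows are spanning.

(b) The triples of time at most $\tau$ form in-trees, each rooted at its eldest vertex. Since $A$ is true and spanning, each in-tree consists of exactly the minima of one $\tau$-cluster. Hence a minimum is not eldest at time $\tau$ if and only if it is the tail of a triple of time at most $\tau$. ∎

### 3.2 The Update Algorithm

**Data Structures.** We maintain the following.

- The current set $A$ of arrows, in link-cut trees. Each minimum stores its incoming arrows in two search trees, one ordered by time and one by the value of the tail.
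- The **descent forest**, in link-cut trees, in which every non-minimum points to its oldest neighbor. We write $\rho(u)$ for the root of $u$, which is a minimum.
- A dynamic MSF of the graph $H=G\cup A$. An arrow of time $t$ is an edge of weight $t$, and ties are broken so that it is heavier than all edges of $G$ of weight $t$.

Let $Z$ consist of the vertices named in the update and their neighbors, so $|Z|=O(1)$. A vertex outside $Z$ keeps its value, its incident edges, their weights, and its descent pointer. Algorithm 1 gives the update procedure. From Step 1 on, the terms *minimum*, *older* and *true* refer to the updated network unless we say otherwise.

> **Algorithm 1: Updating the elder forest.**
>
> 0. Record $\rho(u)$ for every existing $u\in Z$. Apply the update to $G$, $H$ and the descent forest.
> 1. **Unmerge.** Remove from $A$ and $H$ every arrow that has an end that is no longer a minimum, or whose head is no longer older than its tail. Then, while the MSF of $H$ contains an arrow, remove that arrow from $A$ and $H$.
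> 2. **Collect.** Let $X$ be the set of minima that belong to $Z$, were recorded in Step 0, or are ends of removed arrows. Compute a set $Q$ of at most $|X|$ true triples that joins any two members of $X$ in the same $\tau$-cluster by a chain of time at most $\tau$, for every $\tau$.
> 3. **Merge.** While $Q$ is nonempty, extract a triple $(x,y,t)$ of least time. Let $x^*=\mathrm{rep}(x,t)$ and $y^*=\mathrm{rep}(y,t)$. If they differ, name them so that $x^*$ is younger. Move the triple with tail $x^*$, if there is one, from $A$ to $Q$, and add $(x^*,y^*,t)$ to $A$.
> 4. **Redirect.** Call $(w,p,t)\in A$ *stale* if $p$ is the tail of a triple of time at most $t$. Replace the head of each stale triple by $\mathrm{rep}(w,t)$. Apply the changes made to $A$ in Steps 3 and 4 to $H$.

The rules in Steps 3 and 4 are those of Smirnov and Morozov's triplet merge trees [15]. As in [7], we execute them by jumping along root paths with path weight searches, and charge each jump to a change in the output.

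**Unmerging.** Only vertices of $Z$ can stop being minima. The age order can be violated only at a vertex whose value changed, either by its own arrow or by a prefix of its incoming arrows in the order of tail values. So the first part of Step 1 finds its arrows in $O(\log n)$ time each.

**Lemma 3.2.** *Step 1 removes at most $\ell$ arrows, none of which belongs to the new elder forest. Afterwards, $A$ is true and oriented, and the MSF of $H$ is an MSF of $G$.*

*Proof.* A true arrow $(w,p,t)$ closes a cycle with edges of $G$ of weight at most $t$. It is the heaviest edge of this cycle, so it is not in the MSF. Thus every arrow removed by the loop is false, and by Lemma 3.1(a) no removed arrow is in the new elder forest.

When the loop ends, the MSF contains only edges of $G$. Each remaining arrow $(w,p,t)$ is a non-tree edge, so the forest path from $w$ to $p$ has weights at most $t$. The arrow is therefore true. ∎

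**Collecting.** By Lemma 3.2, $|X|=O(\ell+1)$. To compute $Q$, add an auxiliary vertex $o$ to the mirror of the MSF, and process the members $x\in X$ one at a time.

If $x$ is connected to $o$, let $x'$ be the vertex before $o$ on the path from $x$, let $t$ be the maximum weight on this path, and put $(x,x',t)$ into $Q$. In either case, temporarily insert the edge $xo$ with weight $-\infty$. Undo all insertions at the end.

Here $x'$ is an earlier member of $X$ with $x\sim_t x'$, and $t$ is the least time at which $x$ shares a cluster with any earlier member. So if $x\sim_\tau y$ for an earlier $y$, then $t\le\tau$ and $x'\sim_\tau y$. By induction, $Q$ has the property required in Step 2.

**Lemma 3.3.** *After Step 2, $A\cup Q$ is spanning.*

*Proof.* Fix $\tau$ and a new $\tau$-cluster $C'$. The triples of $A$ of time at most $\tau$ partition the minima of $C'$ into connected parts. If every part meets $X$, then $Q$ joins the parts. So suppose that a part $K$ avoids $X$. We show that it is the only part.

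No vertex of $K$ is in $Z$, so all of them were minima before the update. None of them is an end of a removed arrow. Hence $K$ is also a connected part of the old arrows of time at most $\tau$. By Lemma 3.1(a), $K$ is the set of old minima of an old $\tau$-cluster $C$.

Suppose that $C$ contains a vertex $u\in Z$. If $C=\{u\}$, then $u\in K\cap X$, a contradiction. Otherwise, the old value of $u$ is at most $\tau$, so its old descent path stays in $C$. The recorded vertex $\rho(u)$ then lies in $K$, and therefore in $X$, again a contradiction.

Thus $C$ avoids $Z$, and the update changes nothing incident to $C$. It follows that $C=C'$ and that $K$ contains all of its minima. ∎

**Merging.** Say that $x^*$ is *reattached* when Step 3 gives it a new triple.

**Lemma 3.4.** *Step 3 reattaches at most $\ell$ vertices and performs $O(\ell+1)$ iterations. Afterwards, $A$ is true, oriented and spanning.*

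*Proof.* Each iteration keeps $A$ true and oriented. It also keeps $A\cup Q$ spanning. Indeed, $x$ and $y$ end the iteration joined by triples of $A$ of time at most $t$, and a displaced triple stays in $A\cup Q$. So $A$ is spanning once $Q$ is empty.

A displaced triple has time greater than $t$, by the definition of $\mathrm{rep}$. Hence the extracted times never decrease. A vertex reattached at time $t$ is therefore never again returned by $\mathrm{rep}$ in this step, and it keeps its new triple. By Lemma 3.1(b), its new death time is $t$.

Before the update, this vertex had no arrow, or an arrow that Step 1 removed, or an arrow of time greater than $t$. In each case its arrow differs between the old and the new elder forest. So there are at most $\ell$ reattachments, and at most $|X|+\ell$ triples ever enter $Q$. ∎

**Redirecting.** By Lemma 3.1(b), all tails and times are now correct, and the correct head of $(w,p,t)$ is $\mathrm{rep}(w,t)$. This differs from $p$ exactly when the triple is stale. So Step 4 produces the new elder forest.

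If neither $w$ nor $p$ was reattached, then their triples are old arrows, and $(w,p,t)$ is not stale by Lemma 3.1(a). It thus suffices to inspect, for each reattached vertex, its own triple and its incoming triples of time at least its death time. The latter form a suffix of a search tree. Every stale triple either has a reattached tail or is an old arrow that changes. Hence there are $O(\ell)$ of them, and we find each in $O(\log n)$ time.

**Total Cost.** The algorithm makes $O(\ell+1)$ updates to $H$ and spends $O((\ell+1)\log n)$ further time. An ordinary or relative point changes only with its arrow or with the value of its tail. The point of a component changes only if the component meets $Z$, and its coordinates are the values of the roots of the two elder forests. To initialize, we compute the arrows by a union-find sweep and insert $G\cup A$ into $H$. This proves the amortized bound of Theorem 1.1.

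### 3.3 Worst-Case Updates on a Fixed Tree

If $G$ is a fixed tree, then it is its own MSF, and we need $H$ only to find false arrows. We replace $H$ by a static rake-compress tree of $G$ [3]. This is a hierarchy of height $O(\log n)$ that decomposes any path of $G$ into $O(\log n)$ canonical paths in $O(\log n)$ time. Each edge belongs to $O(\log n)$ canonical paths, which are found among its ancestors in the hierarchy.

Give each canonical path a heap keyed by time. Store each arrow in the heaps of the decomposition of the path between its ends. Inserting or removing an arrow then takes $O(\log^2 n)$ time.

After the value of $v$ changes, an arrow is false exactly when its path contains an edge at $v$ whose new weight exceeds its time. We find these arrows at the tops of $O(\log n)$ heaps. All other steps take $O((\ell+1)\log n)$ worst-case time. This completes the proof of Theorem 1.1.

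## 4 Maintaining the Points on Networks

In this section we prove Theorem 1.2. We first express the ordinary, relative and loop points in terms of cycle ranks.

### 4.1 Graphs with Two Weights

Let $B$ be a multigraph in which every edge has two coordinates $(x,y)$. An edge is *present* at $(a,b)$ if $x\le a$ and $y\le b$. Let $z(a,b)$ be the cycle rank of the edges present at $(a,b)$. We write $\bot$ for a number below all values of $f$ and $-f$, and use three such graphs.

- The **loop graph** is $G$, where the edge $uv$ has coordinates $(\max\{f(u),f(v)\},-\min\{f(u),f(v)\})$. Here $z(\beta,-\alpha)$ counts the loop points $(p,q)$ with $p\le\beta$ and $q\ge\alpha$.
- The **cone graph** of $f$ gives each edge of $G$ of weight $t$ the coordinates $(\bot,t)$. It also joins an apex to every vertex $v$ by an edge with coordinates $(f(v),\bot)$.
- The cone graph of $-f$ is defined in the same way.

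In the cone graph, every apex edge into a $b$-cluster, except the one to its eldest vertex, closes one more cycle. So $z(a,b)$ is the cycle rank of the edges of $G$ of weight at most $b$, plus the number of vertices $v$ with $f(v)\le a$ that are not eldest in their $b$-cluster.

In all three graphs, then, $z(a,b)$ counts the points of a multiset $P(B)$ that are at most $(a,b)$ in both coordinates. For the loop graph, these are the loop points with the second coordinate negated. For a cone graph, they are the ordinary points, a diagonal point $(f(v),f(v))$ for each non-minimum $v$, and points with first coordinate $\bot$.

A **column** is the set of points with a given first coordinate. An update changes $O(k+1)$ columns of $P(B)$. This is immediate for the loop graph. In a cone graph, apart from $\bot$ and the values of $Z$, a column changes only if its ordinary point does.

### 4.2 Staircase Queries

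A **staircase query** specifies vertices $u$ and $v$, a set $D$ of $O(1)$ extra edges that are always present, and a rectangle $[a_1,a_2)\times[b_1,b_2)$. For $a\in[a_1,a_2)$, let $g(a)$ be the least $b\in[b_1,b_2)$ such that $D$ and the edges present at $(a,b)$ connect $u$ to $v$. Set $g(a)=b_2$ if there is no such $b$. The query returns the nonincreasing step function $g$.

We answer these queries with evenly spaced spanning forests, a device that Dey, Hou and Parsa [8] used for transpositions.

**Lemma 4.1.** *A multigraph with $O(n)$ edges can be maintained in $O(s\log^4 n)$ amortized time per edge insertion or deletion, so that a staircase query whose answer has $j$ jumps takes $O(s\log n+(j+1)(n/s)\log n)$ time.*

*Proof.* Keep $O(s)$ *checkpoints* $\bot=c_0<c_1<\cdots$. The edges whose $x$-coordinate lies strictly between two consecutive checkpoints, or beyond the last, form a *bucket*. Buckets initially have at most $n/s$ edges. For each $c_i$, maintain an MSF of the edges with $x\le c_i$, weighted by $y$. An edge update affects $O(s)$ of these forests.

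When a bucket exceeds $2n/s$ edges, make its median $x$-coordinate a checkpoint and build the new forest in $O(n\log^4 n)$ time. Each such split is preceded by $\Omega(n/s)$ insertions into that bucket. Rebuild everything after $n$ updates. This keeps the number of checkpoints at $O(s)$ and gives the update bound.

For a query, evaluate $g$ at each checkpoint in $[a_1,a_2)$ by temporarily inserting $D$ with weight $-\infty$ and taking a path maximum. To *scan* a bucket, start from the forest of the preceding checkpoint, temporarily insert $D$, and then insert the bucket's edges in order of $x$. Evaluate $g$ after each distinct $x$-coordinate. A scan takes $O((n/s)\log n)$ time.

Scan the first and last buckets that meet $[a_1,a_2)$, and every bucket whose two checkpoints have different values of $g$. By monotonicity, $g$ is constant on all other buckets, and at most $j+2$ buckets are scanned. ∎

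### 4.3 From Staircases to Points

Suppose an update replaces a set $O$ of edges of $B$ by a set $N$, with $|O|+|N|=O(1)$. Call it **one-sided** if, at every $(a,b)$, the present edges of one of these sets are contained in the present edges of the other, as multisets of vertex pairs.

**Lemma 4.2.** *If a one-sided update changes $j$ columns of $P(B)$, then the changes to $P(B)$ can be computed in $O(s\log^4 n+(j+1)(n/s)\log n)$ amortized time.*

*Proof.* Let $z$ and $z'$ be the cycle ranks before and after the update. Delete $O$ from the data structure.

The coordinates of $O\cup N$ divide the region $a,b\ge\bot$ into $O(1)$ half-open rectangles. On each rectangle, the present edges of $O$ and of $N$ are fixed. Call the smaller set $D$ and the larger one $D\cup\{e_1,\dots,e_h\}$.

Let $g_i$ be the staircase for the ends of $e_i$ with extra edges $D\cup\{e_1,\dots,e_{i-1}\}$. Adding an edge raises the cycle rank exactly when its ends are already connected. So on this rectangle,
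$$z'(a,b)-z(a,b)=\pm\sum_{i=1}^h \mathbf 1[\,b\ge g_i(a)\,],$$
with one sign for the whole rectangle.

Suppose $g_i$ jumps at $a>a_1$, and let $b=g_i(a)$, which is less than $b_2$. At height $b$, the $i$-th term increases as the first argument reaches $a$, and no term decreases. Hence $z'-z$ jumps there. The jump of $z$ at $(a,b)$ is the number of points in column $a$ of height at most $b$, and likewise for $z'$. So column $a$ changes. Each $g_i$ therefore has at most $j$ jumps, and Lemma 4.1 computes all the staircases within the stated time.

We have now written $z'-z$ as a signed sum of $O(j+1)$ indicator functions of rectangles. Each of these is a signed sum of at most four indicator functions of upper-right quadrants. Indicator functions of distinct quadrants are linearly independent, so sorting and collecting the corners gives exactly the changes to $P(B)$. Finally, insert $N$. ∎

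It remains to check the updates of Problem 1.

- Inserting or deleting an edge or an isolated vertex adds or removes at most one edge of $B$, which is one-sided.
- In a cone graph, a value change moves all affected coordinates in the same direction, which is one-sided.
- In the loop graph, consider a change of $f(v)$. The edges at $v$ present at $(\beta,-\alpha)$ are all its edges to neighbors with values in $[\alpha,\beta]$ if $f(v)\in[\alpha,\beta]$, and none otherwise. So this update is one-sided too.
- A subdivision and its inverse do not change the diagram, so we only update the edges.

We obtain the points of the components by storing minimum and maximum values in Euler tour trees over a dynamic spanning forest of $G$, as in [12]. This proves Theorem 1.2. Running it alongside Theorem 1.1 gives the last row of Table 1.

## 5 Discussion of Optimality

In the OMv problem, an $N\times N$ Boolean matrix is given, followed by $N$ vectors. Each Boolean product must be returned before the next vector arrives. The **OMv conjecture** [11] states that no algorithm with error probability at most $1/3$ solves this problem in $O(N^{3-\varepsilon})$ total time, for any $\varepsilon>0$. We use its standard rectangular consequence.

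**Lemma 5.1.** *Let $0<\gamma<1$ and $\delta>0$, and set $r=\lceil m^\gamma\rceil$ and $c=\lceil m^{1-\gamma}\rceil$. Under OMv, no algorithm preprocesses an $r\times c$ Boolean matrix $M$ in polynomial time and then computes online products $v^{\mathsf T}M$ in $O(m^{1-\delta})$ amortized time.*

*Proof.* We may assume $\delta\le\min\{\gamma,1-\gamma\}$. Take $m=N^\eta$, with $\eta>0$ so small that preprocessing takes $O(\sqrt N)$ time. Cut an $N\times N$ matrix into $O(N^2/m)$ tiles of size $r\times c$. Run $O(\log N)$ independent copies of the algorithm on each tile and take majorities. This solves OMv in $\tilde O(N^{2.5}+N^{3-\eta\delta})$ time. ∎

### 5.1 The Construction

The reduction switches rows of $M$ on and off. The difficulty is that a switch must change only $O(1)$ points, although the row has up to $c$ entries. We achieve this by giving each row a *guard*, which holds the points of its entries in place while the row is off.

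Let $L=c+2$ and $\theta=1/(10(r+1))$.

**The Core.** Start with a path $h_0,\dots,h_r$. For each $i=0,\dots,r$, attach to $h_i$ a path called **row $i$**. It consists of a **switch**, then one **bus vertex** for each twig of the row (defined next), and finally a **tip**. The $h_i$, switches and bus vertices have distinct values in $(0,0.1)$ that increase away from $h_0$. The tip of row $i$ has value $3L+i\theta$.

**Twigs.** A **twig** with parameters $(x,y)$ is a two-vertex path $p,q$, where $p$ is attached to a bus vertex and $f(p)=x$. There are two versions of the construction.

- In the **tree version**, $q$ is a leaf with value $y-L$. The twig's **own point** is the ordinary point $(y-L,x)$.
- In the **network version**, $q$ has value $-y$ and is joined to a private vertex on an additional path, the **rail**. The rail starts at an extra vertex $o$ of value $-L$, and continues with increasing values in $(-0.1,0)$. The twig's own point is the loop point $(x,-y)$.

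The twigs are as follows.

| Twig | Row | $x$ | $y$ |
|---|---|---|---|
| Entry, for each $M_{ij}=1$ | $i$ | $j+i\theta$ | $c+1-j+i\theta$ |
| Guard | each $i\ge1$ | $0.4+i\theta$ if armed, $L+i\theta$ if idle | $0.4+i\theta$ |
| First mask | $0$ | $0.2$ | $Y$ |
| Second mask | $0$ | $X$ | $0.2$ |

Here $X\in\{\frac32,\frac52,\dots,c+\frac12\}$. The parameter $Y$ lies in the same set or equals $0.3$, and in the latter case the instance is **at rest**. All values are distinct, the maximum degree is three, and there are $n=O(rc)$ vertices.

**States.** A row $i\ge1$ is **on** if its guard is idle. To turn it **off**, we first arm its guard and then raise its switch to $2L+i\theta$. To turn it on, we reverse these two updates.

The twigs of each off row form a **group**, and all other twigs form the **main group**. A twig is **dominated** if another twig in its group is smaller in both parameters. In an off row, the guard dominates every entry.

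By an *item* we mean a point in the tree version, and a point or an arrow in the network version.

**Lemma 5.2.** *A twig's own point is in the diagram if and only if the twig is dominated. If the main group has $u$ undominated twigs, then the items consist of*

1. *$O(1)$ items per twig, which depend only on its parameters and on whether it is dominated;*
2. *$O(1)$ items per row, which depend only on the state of that row; and*
3. *$O(u+1)$ further items.*

*Proof.* We go through the parts of the diagram.

*Ordinary points, tree version.* The minima are the vertices $q$, the vertex $h_0$, and the first bus vertex of each off row. The vertex $q$ of a twig $(x,y)$ is alone in its cluster until time $x$. At time $x$, it joins some vertices of positive value and the twigs of its group with smaller first parameter. So it dies at $x$ exactly when the twig is dominated.

In an off row $i$, the first bus vertex dies at $0.4+i\theta$. The guard's vertex $q$ dies at $2L+i\theta$, when it meets the older second mask. The remaining minima are $h_0$ and the $u$ undominated twigs of the main group.

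*Loop points, network version.* Every cycle uses a twig. So any interval whose induced subgraph has a cycle contains $[-0.2,0.2]$, and we may contract all edges between vertices with values in $(-0.1,0.1)$. A twig becomes an edge between its group and the rail, present in $[\alpha,\beta]$ if $x\le\beta$ and $y\le-\alpha$. A raised switch becomes an edge between its row and the main group.

Now increase $\beta$. The first twig of a group closes no cycle. Any later twig $(x,y)$ contributes the single point $(x,-\max\{y,y'\})$, where $y'$ is the least second parameter among the earlier twigs of its group. This is its own point exactly when it is dominated.

The raised switch of row $i$ arrives after all twigs. It closes a cycle exactly when the guard of row $i$ is present, since the second mask is then present as well. Its point is therefore $(2L+i\theta,-0.4-i\theta)$.

*Arrows of $f$, network version.* Every vertex $q$ dies at the value of its rail vertex, with head $o$. The first bus vertex of an off row $i$ dies at $0.4+i\theta$, with head $o$. The only other minima are $h_0$ and $o$.

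*Arrows of $-f$, both versions.* Sweep the values downward. Every vertex $p$ dies at its bus vertex, and a raised switch dies at the first bus vertex of its row. In both cases the head is the tip of the row. Each row is connected before $h_i$ is reached, whatever its state, so the arrows of the tips are fixed. The only other maximum is the last vertex of the rail, if there is a rail.

Finally, the graph is connected, so there is one component point. ∎

### 5.2 The Reduction

**Switching Rows.** At rest, the first mask dominates every twig of the main group other than the two masks. So $u=2$, and every entry is dominated in every state of its row. By Lemma 5.2, each update that arms or disarms a guard, moves a switch, or changes $X$ alters $O(1)$ items.

**Probing Columns.** Suppose every row is on or off. To **probe** the columns $j_1,\dots,j_2$, set $X=j_2+\frac12$, then set $Y=c+\frac32-j_1$, and then return to rest. While $Y$ is raised, domination in the main group is as follows:

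- The first mask dominates exactly those entries with $j<j_1$.
- The second mask dominates exactly those entries with $j>j_2$, as well as all idle guards.
- An idle guard dominates no entry.
- The entry $(i',j')$ dominates the entry $(i,j)$ exactly when $j'=j$ and $i'<i$.

Thus a column $j\in[j_1,j_2]$ has one undominated entry if some on row $i$ has $M_{ij}=1$, and none otherwise. The other columns have none. By Lemma 5.2, the probe changes $O(j_2-j_1+1)$ items. The own points that leave the diagram identify exactly those columns in $[j_1,j_2]$ that have a one in an on row.

**Proof of Theorem 1.3.** Choose $\gamma$ with $\nu<\gamma<1-\mu$, and take $r$ and $c$ as in Lemma 5.1, so that $n=O(m)$. Use the tree version for case 1 and the network version for case 2.

Given a vector $v$, make row $i$ on exactly when $v_i=1$. This takes at most $2r$ updates with $O(1)$ changes each. One probe of all columns then reveals $v^{\mathsf T}M$, using three updates with $O(c)$ changes. Since $\nu\le\mu$, the amortized time per vector is
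$$O(rn^\mu+cn^\nu)=O(m^{\gamma+\mu}+m^{1-\gamma+\nu})=O(m^{1-\delta})$$
for some $\delta>0$. This contradicts Lemma 5.1.

For the final claim, take $\gamma=1/2$ and probe each column separately. Each vector then needs $O(\sqrt m)$ updates with $O(1)$ changes each, and time $O(n^{1/2-\varepsilon})$ per update again contradicts Lemma 5.1. ∎

**Remark.** In the tree version, turning a row off redirects the arrows of all its entries to its guard. This is why Theorems 1.1 and 1.3 are consistent.

## 6 Applications

**Terrains.** Let $f$ be a generic piecewise-linear function on a triangulated sphere of bounded degree. The components of its sublevel and superlevel sets are determined by the edge graph. By the duality theorem of [4], the finite pairs of these components determine all other ordinary and relative points by reflection across the diagonal. The only essential points are given by the global minimum and maximum. Theorem 1.1 therefore maintains the entire extended diagram of the surface in $O((\ell+1)\log^4 n)$ amortized time per height change.

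**Cluster Representatives.** For a vertex $u$ and a threshold $\tau\ge f(u)$, the eldest vertex of the $\tau$-cluster of $u$ is $\mathrm{rep}(\rho(u),\tau)$. The structure of Section 3 returns it in $O(\log n)$ worst-case time.

## 7 Related Work

**Static Persistence.** Ordinary points on graphs are computed by union-find. Extended persistence on graphs can be computed in $O(n\log n)$ time using dynamic or mergeable trees [1, 8, 10]. Smirnov and Morozov [15] introduced the representation of merge trees by triples that we use in Section 3.

**Dynamic Persistence.** The vineyard algorithm [5] takes linear time per transposition on general complexes. On graphs, Dey, Hou and Parsa [8] reduce this to $O(\log n)$ for ordinary persistence and $O(\sqrt n\log n)$ for zigzag persistence. Agarwal et al. [2] maintain contour trees of terrains at a cost that depends on the events of a continuous deformation. Our bounds depend only on the difference between the initial and final diagrams. Banana trees [6] are restricted to paths and have been evaluated experimentally in [13].

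**Dynamic Dendrograms.** De Man, Dhulipala and Gowda [7] give output-sensitive insertions and height-bounded deletions for single-linkage dendrograms. A dendrogram depends only on the edge weights, whereas persistence also depends on the ages of the minima.

**Conditional Lower Bounds.** Encoding a vector by switching rows is the usual pattern of OMv reductions [11], including those for dynamic geometric problems [9]. The guards and masks of Section 5 are what keep the output almost unchanged during such a reduction.

## 8 Conclusion

In this paper, we showed that output-sensitive maintenance of the augmented persistence diagram extends from paths to trees with polylogarithmic overhead. Under OMv, the overhead becomes polynomial once loop points are included or arrows are no longer counted. In both of those settings we gave a matching trade-off.

It remains open whether trees admit the exact additive bound of banana trees. It would also be interesting to reduce the $O(sn\log^4 n)$ preprocessing time in Theorem 1.2, and to obtain batch-parallel versions of both algorithms.
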